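\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\xb}{\overline x}
\newcommand{\yb}{\overline y}
\newcommand{\ot}{\overline\theta}
\newcommand{\ol}{\overline\ell}
\newcommand{\oR}{\overline R}
\newcommand{\oH}{\overline H}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Straight and circular pursuit in a host-pathogen coevolution model, without smallness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlocal system proposed by Alfaro, Lavigne and Roques for a host and a pathogen structured by $n$ phenotypic traits. They constructed pursuit pulses for $n\le2$, assuming strong aggregation of the host, a small impact of the pathogen and a small positive shift $\ell$ of its optimum. We remove all four restrictions: in every dimension and for every $\ell>0$, a pursuit pulse exists if and only if both species are viable. It is unique for a weak impact, but not in general. In the symmetric case $\ell=0$, viability is not enough. We define a number $\cN$ from the steady state and show that pulses exist when $\cN>1$. This condition is also necessary when the pathogen is weak or slow, but not in general. Last, when the host has a phenotypic optimum, we construct pulses rotating along a circle, which had only been observed numerically. The proofs rely on principal eigenfunctions, a reflection argument and a winding number.
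\end{abstract}

\section{Introduction}

Van Valen's Red Queen hypothesis \cite{Van} holds that antagonistic species can keep each other evolving forever in a constant physical environment. One of its forms, reviewed in \cite{Bro}, is the Chase Red Queen scenario: a host keeps escaping in trait space, and a pathogen keeps following it. For differential equations on mean traits, conditions for a cyclic chase were given by Gavrilets \cite{Gav}. In PDE models for the whole trait distribution, the motion of the optimum is often prescribed, as in \cite{ABR,RPBM}. Self-sustained pulses also arise in models of antigenic drift, see \cite{GP} for a recent asymptotic study.

Alfaro, Lavigne and Roques \cite{ALR} introduced a PDE system, recalled in \eqref{sys} below, in which the motion is produced by the interaction. Their simulations show pulses that travel along a line or, if the host has an optimum, along a circle. Their main result \cite[Theorem 5.5]{ALR} provides straight pulses for two viable species when
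\begin{equation}\label{old}
n\le 2,\qquad \beta>\max\Big(3\cdot2^{n-2}-1,\frac1{\sqrt5-2}\Big)\mu_H\theta,\qquad 0<\ell\ll1,\qquad 0<\rho_{\max}\ll1 .
\end{equation}
We know of no later improvement. Higher dimensions, non-perturbative parameters and circular trajectories are listed as open problems in \cite[Section 6]{ALR}. The case $\ell=0$, which is the one simulated there, is not covered either.

The first aim of this paper is to remove \eqref{old} entirely for $\ell>0$. The second is to understand when the chase starts by itself, that is when $\ell=0$, along a line or along a circle. We follow the suggestion of \cite[Section 6]{ALR} to work with principal eigenfunctions. In particular, we fix the pathogen population size through the monotonicity of a principal eigenvalue, as is done for steady states in \cite[Theorem 4.2]{ALR}.

\section{The host-pathogen coevolution model}\label{s:model}

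\paragraph{The full model.} The host density $h(t,x)$ and the pathogen density $p(t,y)$, with $x,y\in\R^n$, solve
\begin{equation}\label{sys}
\left\{\begin{aligned}
\p_th&=\mu_H^2\Delta h+\Big(R_H-\gamma_HH-\alpha_H^2|x|^2-\beta^2|x-\xb(t)|^2-\rho_{\max}Pe^{-\theta|x-\yb(t)|^2}\Big)h,\\
\p_tp&=\mu_P^2\Delta p+\Big(R_P-\gamma_P\frac PH-\alpha_P^2|y+\ell\uu-\xb(t)|^2\Big)p.
\end{aligned}\right.
\end{equation}
Here $H=\int h$ and $P=\int p$ are the population sizes, $\xb=H^{-1}\int xh$ and $\yb=P^{-1}\int yp$ are the mean phenotypes, and $\uu=(1,0,\dots,0)$. We allow $\alpha_H\geq0$ and $\ell\ge0$. All the other parameters are positive. Solutions are classical, and integrals are over $\R^n$ unless stated otherwise.

\paragraph{The pathogen compartment.} Set
\[
g:=R_P-n\mu_P\alpha_P,\qquad \tau_0:=\frac1{2\mu_P\alpha_P},\qquad \psi_0(w):=\Big(\frac{\alpha_P}{2\pi\mu_P}\Big)^{n/2}e^{-\frac{\alpha_P}{2\mu_P}|w|^2}.
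\]
Let $H,P>0$ be constants and $p=P\psi_0(y-\yb(t))$. With $w=y-\yb$ and $q=\xb-\ell\uu-\yb$, the second equation of \eqref{sys} reads $\frac{\alpha_P}{\mu_P}w\cdot\yb'=g-\gamma_P\frac PH+2\alpha_P^2w\cdot q-\alpha_P^2|q|^2$. It therefore holds if and only if
\begin{equation}\label{patho}
\tau_0\,\yb'=\xb-\ell\uu-\yb\qquad\text{and}\qquad \gamma_P\frac PH=g-\frac{|\yb'|^2}{4\mu_P^2}.
\end{equation}

\paragraph{Dimensionless parameters.} Let $B:=(\alpha_H^2+\beta^2)^{1/2}$. We measure lengths in units of $\sqrt{\mu_H/B}$ and time in units of $1/(\mu_HB)$. When $g>0$, the problems below depend only on $n$ and
\[
\oR:=\frac{R_H}{\mu_HB},\quad \ot:=\frac{\theta\mu_H}{B},\quad \delta:=\frac{\mu_HB}{\mu_P\alpha_P},\quad \sigma:=\frac{\rho_{\max}\,g}{\gamma_H\gamma_P},\quad \nu:=\frac{\mu_H^3B}{\mu_P^2\,g},\quad \ol:=\ell\sqrt{\frac B{\mu_H}},\quad \ep:=\frac{\alpha_H^2}{B^2}.
\]
These can be prescribed independently. The delay $\tau_0$ becomes $\delta/2$, and $\sigma$ measures the impact of the pathogen. We write $\oH:=\gamma_HH/(\mu_HB)$, $k:=\rho_{\max}P/(\mu_HB)$ and $U(x):=e^{-\ot|x|^2}$. If the rescaled speed of $\yb$ is $2|s|$, the second relation in \eqref{patho} becomes
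\begin{equation}\label{balance}
k=\sigma(1-\nu s^2)\oH .
\end{equation}

\paragraph{The symmetric steady state.} For $k\geq0$, let $\lambda(k)$ be the lowest eigenvalue of $L_k:=-\Delta+|x|^2+kU$. Let $\Phi=\Phi_k>0$ be its radial eigenfunction with $\int\Phi=1$. The function $\lambda$ is increasing and $\lambda(0)=n$. Hence, if $\oR>n$, the equation $k=\sigma(\oR-\lambda(k))$ has a unique root $k_0>0$. For $\ell=0$, this gives a steady state of \eqref{sys} with host profile $\Phi_{k_0}$.

Resolvents of $L_k$ at or near $\lambda(k)$ are taken on $\{f:\int f\Phi=0\}$, see Proposition \ref{p:eig}. We define
\begin{equation}\label{defN}
\Psi:=(L_k-\lambda(k))^{-1}\big(2\ot k\,x_1U\Phi\big),\qquad v:=\int x_1^2\Phi,\qquad \chi(k):=\frac1v\int x_1\Psi,\qquad \cN:=\delta\,\chi(k_0).
\end{equation}
The integral $\int x_1\Psi$ is the displacement of the host mean per unit lag of the pathogen.

\paragraph{Organization of the paper.} Straight pulses are the subject of Section \ref{s:pursuit}, and rotating pulses of Section \ref{s:rot}. The results are discussed in Section \ref{s:disc} and proved in Sections \ref{s:pf1}, \ref{s:pf2} and \ref{s:pf3}. Appendix \ref{A} collects the linear theory.

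\section{Pursuit model \texorpdfstring{($\alpha_H=0$, $\beta>0$, $\ell\geq0$)}{}}\label{s:pursuit}

We use the notion of \cite[Definition 5.1]{ALR}.

\begin{defi}[Pursuit pulse]
A pursuit pulse is a solution of \eqref{sys} of the form
\[
h=H\varphi(x-ct\uu),\qquad p=P\psi(y-c(t-\tau)\uu),
\]
where $c\ne0$, the constants $\tau,H,P$ are positive, and $\varphi,\psi$ are positive probability densities with respective means $0$ and $-\ell\uu$.
\end{defi}

As observed in \cite[Lemma 5.3]{ALR}, the profile $\psi$ must be the principal eigenfunction of a harmonic oscillator with drift (see also Proposition \ref{p:eig} $(ii)$). This forces
\begin{equation}\label{psi}
\tau=\tau_0,\qquad \psi=\psi_0(\cdot+\ell\uu),\qquad \gamma_P\frac PH=g-\frac{c^2}{4\mu_P^2}.
\end{equation}
Conversely, by \eqref{patho}, these relations imply the pathogen equation. We set $H^0:=(R_H-n\mu_H\beta)/\gamma_H$, $P^0:=gH^0/\gamma_P$ and
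\[
J(a):=\ot\int_0^1D(q)^{-1-n/2}e^{-\ot a^2/D(q)}\,dq,\qquad D(q):=1+\ot(1+q^2).
\]

\begin{theorem}[Viability is enough]\label{t:main}
Let $n\ge1$, $\alpha_H=0$ and $\ell>0$. A pursuit pulse exists if and only if
\begin{equation}\label{viable}
R_P>n\mu_P\alpha_P\qquad\text{and}\qquad R_H>n\mu_H\beta .
\end{equation}
Under \eqref{viable}, the following holds.
\begin{enumerate}
\item[(i)] There is a pursuit pulse with $c>0$.
\item[(ii)] Every pursuit pulse satisfies $c(c\tau+\ell)>0$ and $H<H^0-c^2/(4\gamma_H\mu_H^2)$.
\item[(iii)] If $\rho_{\max}$ is small enough, there is exactly one pursuit pulse. Its speed satisfies $c=2\rho_{\max}P^0\ell J(\ol)+O(\rho_{\max}^2)$ as $\rho_{\max}\to0$.
\end{enumerate}
\end{theorem}

When $\ell=0$ the system is invariant under rotations and reflections, so one pulse yields a pulse in every direction. The assumption $\ell>0$ cannot simply be dropped from Theorem \ref{t:main}.

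\begin{theorem}[The symmetric case]\label{t:sym}
Let $n\geq1$, $\alpha_H=0$, $\ell=0$, and assume \eqref{viable}.
\begin{enumerate}
\item[(i)] If $\cN>1$, there is a pursuit pulse. In this case there are also at least three pursuit pulses for each small enough $\ell>0$. Moreover $\cN\to+\infty$ when either $\delta$ or $\oR$ tends to $+\infty$, the other dimensionless parameters being fixed.
\item[(ii)] There are $\sigma_1,\delta_1>0$, depending only on $n,\oR,\ot,\nu$, such that, if $\sigma\le\sigma_1$ or $\delta\ge\delta_1$, a pursuit pulse exists if and only if $\cN>1$. For each $\delta$, there is no pulse when $\sigma$ is small. For $\delta\geq\delta_1$, a pulse exists if and only if $\sigma>\sigma^*(\delta)$, where
\[
\sigma^*(\delta)\sim\frac1{\delta(\oR-n)J(0)}\qquad\text{as }\delta\to+\infty .
\]
\item[(iii)] For all $\ot,\delta,\nu$, there is $\oR_*\in(n,+\infty)$ such that a pursuit pulse exists for some $\sigma>0$ if and only if $\oR>\oR_*$.
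\item[(iv)] For all $\ot,\nu$, there are $\delta,\oR,\sigma$ for which $\cN<1$ and a pursuit pulse exists.
\end{enumerate}
\end{theorem}

\section{Model with a host optimum \texorpdfstring{($\alpha_H>0$, $\beta>0$, $\ell=0$)}{}}\label{s:rot}

Let $n\ge2$, and let $\mathcal R_t$ be the rotation of angle $t$ in the plane $(x_1,x_2)$.

\begin{defi}[Rotating pulse]
A rotating pulse is a solution of \eqref{sys} of the form
\[
h=H\varphi(\mathcal R_{-\omega t}x),\qquad p=P\psi(\mathcal R_{-\omega t}y),
\]
where $\omega\neq0$, the constants $H,P$ are positive, and $\varphi,\psi$ are positive probability densities whose means are nonzero vectors of the plane $(x_1,x_2)$.
\end{defi}

With $\Phi=\Phi_{k_0}$, define for $\re\zeta\ge0$
\begin{equation}\label{defG}
G(\zeta):=\int x_1\,\big(L_{k_0}-\lambda(k_0)+\zeta\big)^{-1}\Big[\Big(2(1-\ep)-\frac{4\ot k_0U}{2+\delta\zeta}\Big)x_1\Phi\Big].
\end{equation}
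Formally, the roots of $G(\zeta)=1$ are the growth rates of the perturbations that move the steady state off center. We do not use this interpretation.

\begin{theorem}[Circular pursuit]\label{t:rot}
Let $n\ge2$, $\alpha_H>0$, $\ell=0$, $R_P>n\mu_P\alpha_P$ and $R_H>n\mu_HB$. If $G(\zeta)=1$ has a root with $\re\zeta>0$, then a rotating pulse exists. Such a root exists in both of the following cases.
\begin{enumerate}
\item[(i)] We have $\cN>1$ for $\alpha_H=0$, and $\alpha_H>0$ is small enough.
\item[(ii)] The parameters $\ep\in(0,1)$, $\ot$, $\sigma$, $\nu$ are arbitrary, $\oR$ is large enough, and then $\delta$ is large enough.
\end{enumerate}
\end{theorem}

\section{Discussion}\label{s:disc}

For $\ell>0$, Theorem \ref{t:main} settles the existence question: the chase takes place whenever both species can persist. The proof uses no Hermite series, so the conjecture on such series in \cite[Remark 7.3]{ALR} is neither needed nor proved.

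For $\ell=0$, the host has to break the symmetry, and it can do so when the product $\cN$ of the pathogen's delay and the host's response exceeds one. Thresholds of this form are known for the drift of localized structures under delayed feedback \cite{TVPT,GF}. Here the criterion gives pulses at any distance from the threshold. By Theorem \ref{t:sym} $(iv)$, however, the linearization at the steady state does not always decide existence.

Some questions remain open. For $\ell=0$, when $\sigma>\sigma_1$, $\delta<\delta_1$ and $\cN\le1$, we have the exact scalar equation of Proposition \ref{p:red} but no simpler criterion. In particular, for $\delta<\delta_1$ we have not proved that the set of $\sigma$ admitting a pulse is an interval. This would follow if the function $M$ below satisfied $\p_kM>0$ at its zeros with $k,a,s>0$. We do not address the stability of the pulses, and we have not evaluated $\cN$ or $G$ for the parameters simulated in \cite{ALR}.

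\section{Proof of Theorem \ref{t:main}}\label{s:pf1}

By \eqref{psi}, there is no pulse unless $g>0$, which we now assume. We work in the units of Section \ref{s:model} and write $c=2s\mu_H^{3/2}\beta^{1/2}$. A pursuit pulse then amounts to numbers $s\ne0$, $k>0$, $\oH>0$ satisfying \eqref{balance}, and a positive probability density $\varphi$ with zero mean such that
\begin{equation}\label{host}
-\Delta\varphi-2s\p_1\varphi+\big(|x|^2+kU(x+a\uu)\big)\varphi=(\oR-\oH)\varphi,\qquad\text{where } a=\delta s+\ol .
\end{equation}

\subsection{The mean of the principal eigenfunction}

For arbitrary $(k,a,s)\in\R^3$, let $(\Lambda,\varphi)$ be the principal eigenpair of the operator on the left of \eqref{host}, given by Proposition \ref{p:eig}. Set $M(k,a,s):=\int x_1\varphi$. By uniqueness, $\varphi$ is even in $x_2,\dots,x_n$, so the other components of its mean vanish.

\begin{lem}\label{l:M}
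The functions $\Lambda$ and $M$ are real analytic, and the following holds.
\begin{enumerate}
\item[(i)] $\Lambda=\lambda(k,a)+s^2$, where $\lambda(0,a)=n$, $\lambda(k,-a)=\lambda(k,a)$ and $\p_k\lambda>0$.
\item[(ii)] $\p_sM=M^2-\int x_1^2\varphi<0$, $M(0,a,s)=-s$ and $M(k,-a,-s)=-M(k,a,s)$.
\item[(iii)] If $k>0$, then $M(k,a,0)$ has the sign of $a$.
\item[(iv)] $M=-s+kN(k,a,s)$, where $N$ is analytic and $N(0,a,0)=aJ(a)$. There are $k_1,C>0$ such that
\begin{equation}\label{boundN}
|N(k,a,s)|\le C\min(1,|a|+|s|)\qquad\text{for } 0\le k\le k_1,\quad s^2\le\oR,\quad a\in\R .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The map $a\mapsto U_a:=U(\cdot+a\uu)$ is analytic with values in $L^\infty$, so analyticity follows from Proposition \ref{p:eig}. Let $(\lambda(k,a),\phi)$ be the principal eigenpair for $s=0$. Then $e^{-sx_1}\phi$ is a positive integrable eigenfunction for general $s$, with eigenvalue $\lambda(k,a)+s^2$. Hence $\varphi=e^{-sx_1}\phi/\int e^{-sx_1}\phi$. For $k=0$, $\phi$ is the standard Gaussian density $\phi_0$. These facts, Proposition \ref{p:eig} $(i)$ and the reflection $x_1\mapsto-x_1$ give $(i)$ and $(ii)$.

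For $(iii)$ we use a reflection comparison, as in the method of moving planes \cite{GNN}. Let $a>0$ and $\phi^*(x):=\phi(-x_1,x_2,\dots,x_n)$. Then
\[
\big(-\Delta+|x|^2+kU_a-\lambda(k,a)\big)(\phi-\phi^*)=k(U_{-a}-U_a)\phi^*>0\qquad\text{in }\{x_1>0\}.
\]
By Lemma \ref{l:half}, $\phi\geq\phi^*$ in this half-space, and clearly $\phi\not\equiv\phi^*$. Thus $M(k,a,0)=\int_{\{x_1>0\}}x_1(\phi-\phi^*)>0$. The case $a\le0$ follows from $(ii)$.

We turn to $(iv)$. The function $N$ is analytic because $M+s$ vanishes at $k=0$. Replace $kU_a$ by a general potential $W\in L^\infty$. The mean is a $C^1$ function of $(s,W)$, so its derivative is bounded near the compact set $\{s^2\le\oR,\ W=0\}$. Since $\|U_a\|_\infty=1$, this gives $|N|\le C$. Together with $N(k,0,0)=0$, it proves \eqref{boundN}.

It remains to compute $N(0,a,0)=\int x_1\dot\phi$, where the dot denotes $\p_k$ at $k=0$. We have $(L_0-n)\dot\phi=(\dot\lambda-U_a)\phi_0$. The function
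\[
u(t,x):=e^{nt}(\cosh2t)^{-1-n/2}\,x_1\,e^{-\tanh(2t)|x|^2/2}
\]
solves $\p_tu=-(L_0-n)u$ with $u(0,x)=x_1$. So $Z:=\int_0^\infty u\,dt$ is odd and solves $(L_0-n)Z=x_1$. Testing with $Z$ gives $\int x_1\dot\phi=-\int ZU_a\phi_0$. Let $q=e^{-2t}$ and let $\mathcal G_q$ be the centered Gaussian density with covariance $\frac{1+q^2}2\mathrm{Id}$. Then $u\phi_0=-q\,\p_1\mathcal G_q$, and therefore
\[
N(0,a,0)=-\frac12\frac d{da}\int_0^1\!\!\int U_a\mathcal G_q\,dx\,dq=-\frac12\frac d{da}\int_0^1D(q)^{-n/2}e^{-\ot a^2/D(q)}dq=aJ(a).\qedhere
\]
\end{proof}

\subsection{Reduction to a scalar equation}

For given $(a,s)$, consider the equation
\begin{equation}\label{defK}
k=\sigma\,(1-\nu s^2)_+\,\big(\oR-\Lambda(k,a,s)\big)_+,\qquad k\geq0.
\end{equation}
Its right-hand side is continuous and nonincreasing in $k$. It thus has a unique solution $K=K(a,s)\in[0,\sigma\oR]$, which is continuous in all its arguments. We have $K=0$ if $s^2\ge\oR$. By the implicit function theorem, $K$ is analytic where it is positive. If $\oR>n$, then $K(a,0)>0$. In that case $K/\sigma$ also extends analytically in $(\sigma,a,s)$ near each point $(0,a,0)$, where its value is $\oR-n$. We define the continuous function
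\[
F(s):=M\big(K(\delta s+\ol,s),\,\delta s+\ol,\,s\big).
\]

\begin{prop}\label{p:red}
Let $\ell\geq0$. Pursuit pulses are in bijection with the zeros $s\neq0$ of $F$. Moreover $F(s)=-s$ whenever $s^2\ge\oR$.
\end{prop}

\begin{proof}
Given a pulse, Proposition \ref{p:eig} $(ii)$ shows that $\varphi$ is the principal eigenfunction and that $\oH=\oR-\Lambda$. Then \eqref{balance} gives $k=K$, and the zero mean condition gives $F(s)=0$.

Conversely, let $F(s)=0$ with $s\neq0$. Since $F(s)=-s$ when $K=0$, we have $K>0$. Both factors in \eqref{defK} are then positive. So $k=K$, $\oH=\oR-\Lambda$ and the principal eigenfunction satisfy \eqref{balance} and \eqref{host}.
\end{proof}

\subsection{End of the proof}

For any pulse we have $k>0$, hence $0<\oH=\oR-\lambda(k,a)-s^2<\oR-n-s^2$. This proves that \eqref{viable} is necessary, and gives the bound on $H$ in $(ii)$. Since $M(k,a,s)=0$ and $\p_sM<0$, the number $s$ has the sign of $M(k,a,0)$, which is the sign of $a$. This is $c(c\tau+\ell)>0$.

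Now assume \eqref{viable}, so that $\oR>n$. Then $K(\ol,0)>0$, and Lemma \ref{l:M} $(iii)$ gives $F(0)>0$. Since $F(s)=-s$ for large $s$, the function $F$ has a positive zero. This proves $(i)$.

Last, only $\sigma$ depends on $\rho_{\max}$. When $\sigma\oR\le k_1$, \eqref{boundN} shows that every zero of $F=-s+KN$ satisfies $|s|\le C\sigma\oR$. Near $(\sigma,s)=(0,0)$, $F$ is analytic and equals $-s$ for $\sigma=0$. Hence $F$ has a single zero for small $\sigma$, and
\[
s=\sigma(\oR-n)\,\ol\, J(\ol)+O(\sigma^2).
\]
Since $\sigma(\oR-n)=\rho_{\max}P^0/(\mu_H\beta)$, this is $(iii)$.\qed

\section{Proof of Theorem \ref{t:sym}}\label{s:pf2}

Here $\ol=0$, so $F$ is odd and $K(0,0)=k_0$. Differentiating the eigenvalue problem shows that $\p_a\varphi=\Psi$ at $(k,0,0)$. Lemma \ref{l:M} $(ii)$ gives $M(k,0,0)=0$ and $\p_sM(k,0,0)=-v$. Therefore
\begin{equation}\label{Fprime}
\p_aM(k,0,0)=v\chi(k),\qquad F'(0)=v\,(\cN-1),
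\end{equation}
where $v$ is evaluated at $k_0$ in the second identity. We shall also use two identities that follow from $L_k\Phi=\lambda\Phi$, with $\lambda=\lambda(k)$:
\begin{equation}\label{ident}
(L_k-\lambda)\p_1\Phi=-2(1-\ot kU)x_1\Phi,\qquad (L_k-\lambda)(x_1\Phi)=-2\p_1\Phi .
\end{equation}

\subsection{The response of the host}

\begin{lem}\label{l:chi}
The function $\chi$ is analytic, is positive on $(0,+\infty)$, and satisfies $\chi(k)=J(0)k+O(k^2)$ as $k\to0$. If $k>\lambda$ and $r_k^2:=\ot^{-1}\ln(k/\lambda)$, then
\begin{equation}\label{lower}
1+v\chi(k)\ge\frac{2r_k^4}{(n+2)^2},\qquad v\le\frac\lambda n .
\end{equation}
As $k\to+\infty$, both $v\chi(k)$ and $\chi(k)$ tend to $+\infty$.
\end{lem}

\begin{proof}
Analyticity and the expansion follow from \eqref{Fprime} and Lemma \ref{l:M} $(iv)$, since $v=1$ at $k=0$. The function $\Psi$ is odd in $x_1$, so positivity follows from Lemma \ref{l:half}. Integrating the equation for $\Phi$ gives $nv=\int|x|^2\Phi\le\lambda$.

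By \eqref{ident}, $\Phi_1:=\Psi-\p_1\Phi$ solves $(L_k-\lambda)\Phi_1=2x_1\Phi$, and $\int x_1\Phi_1=1+v\chi$. We bound $\Phi_1$ from below. Write $r=|x|$. For $r\le r_k$ we have $kU\geq\lambda$, hence $\Delta\Phi\ge0$ and $\Phi'(r)\ge0$. Define the $C^1$ function
\[
w(r):=\frac{3r_k^2r-r^3}{n+2}\quad\text{for } r\le r_k,\qquad w(r):=\frac{2r_k^3}{n+2}\quad\text{for } r\ge r_k .
\]
Then $w'\Phi'\ge0$ everywhere. Moreover $w''+\frac{n-1}rw'-\frac{n-1}{r^2}w\geq-2r$, with equality for $r<r_k$. Hence, in $\{x_1>0\}$,
\[
(L_k-\lambda)\Big(w\frac{x_1}r\Phi\Big)=-\frac{x_1}r\Big[\Big(w''+\frac{n-1}rw'-\frac{n-1}{r^2}w\Big)\Phi+2w'\Phi'\Big]\le2x_1\Phi .
\]
Lemma \ref{l:half} gives $\Phi_1\ge wx_1\Phi/r$ there. Since $w\ge\frac{2r_k^2}{n+2}\min(r,r_k)$, we get
\[
1+v\chi\ge\frac1n\int rw\Phi\ge\frac{2r_k^2}{n(n+2)}\int\min(r,r_k)^2\,\Phi .
\]
As $\Phi$ is radially nondecreasing in the ball of radius $r_k$, the $\Phi$-average of $r^2$ over this ball is at least the uniform average $\frac n{n+2}r_k^2$. So the last integral is at least $\frac n{n+2}r_k^2$, which proves \eqref{lower}.

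Finally, $kU\le1$ on a unit ball centered at distance $1+(\ot^{-1}\ln k)^{1/2}$ from the origin. A fixed test function translated into this ball gives $\lambda=O(\ln k)$. Thus $r_k^2\sim\ot^{-1}\ln k$ and $r_k^4/\lambda\to+\infty$, and the limits follow from \eqref{lower}.
\end{proof}

\subsection{End of the proof}

\paragraph{Item $(i)$.} If $\cN>1$, then \eqref{Fprime} gives $F(s_1)>0$ for some $s_1>0$. So $F$ vanishes in $(s_1,+\infty)$. For small $\ell>0$, we still have $F(-s_1)<0$ by continuity, while $F(0)>0$ and $F(s)=-s$ for large $|s|$. This gives a zero in each of $(-\infty,-s_1)$, $(-s_1,0)$ and $(0,+\infty)$.

The number $k_0$ does not depend on $\delta$. It tends to $+\infty$ with $\oR$, since $\oR=\lambda(k_0)+k_0/\sigma$. The limits of $\cN$ then follow from Lemma \ref{l:chi}.

\paragraph{Item $(ii)$.} Let $\eta:=1/\delta$ and use $a=\delta s$ as the variable. Then
\[
\frac{F(s)}s=\frac\sigma\eta\,\Xi(\sigma,\eta,a)-1,\qquad \Xi(\sigma,\eta,a):=\frac{K}{\sigma}\,\frac{N(K,a,\eta a)}a,\qquad K=K(a,\eta a).
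\]
Suppose that $\sigma$ is small and that a pulse exists. Then $\eta=\sigma\Xi(\sigma,\eta,a_*)$ for some $a_*>0$, and $(\eta a_*)^2<\oR$. Estimate \eqref{boundN} gives
\[
\eta\le C\oR\,\sigma(1+\eta)\qquad\text{and}\qquad \Xi(\sigma,\eta,a_*)\le C\oR/a_* .
\]
The first bound shows that $\eta\le2C\oR\sigma$, so $\eta$ is small too. Fix $A$ such that $C\oR/A<\frac12(\oR-n)J(0)$.

The function $\Xi$ is even in $a$, and converges to $(\oR-n)J$ in $C^2([0,A])$ as $(\sigma,\eta)\to0$. Moreover $J'(a)/a$ is bounded above by a negative constant on $(0,A]$. So there is $\sigma_1$, independent of $\delta$, such that for $\sigma\le\sigma_1$ the function $\Xi(\sigma,\eta,\cdot)$ is strictly decreasing on $[0,A]$ and $\Xi(\sigma,\eta,0)>C\oR/A$. Whether $a_*\le A$ or $a_*>A$, we obtain
\[
\eta=\sigma\Xi(\sigma,\eta,a_*)<\sigma\Xi(\sigma,\eta,0).
\]
This means $F'(0)>0$, that is $\cN>1$. Together with $(i)$, it proves the equivalence for $\sigma\le\sigma_1$.

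Next, $k_0$ is an increasing analytic function of $\sigma$, and $\chi(k_0)=(\oR-n)J(0)\sigma+O(\sigma^2)$. In particular $\cN\to0$ as $\sigma\to0$, so there is no pulse for small $\sigma$. Reducing $\sigma_1$, we may assume that $\chi(k_0)$ is increasing in $\sigma\in[0,\sigma_1]$. By Lemma \ref{l:chi}, $\chi(k_0)$ has a positive infimum over $\sigma\ge\sigma_1$. So there is $\delta_1$ such that $\cN>1$ whenever $\delta\ge\delta_1$ and $\sigma\geq\sigma_1$. For $\delta\ge\delta_1$, both the existence of a pulse and the condition $\cN>1$ are therefore equivalent to $\sigma>\sigma^*$, where $\sigma^*\in(0,\sigma_1)$ solves $\delta\chi(k_0)=1$. The asymptotics of $\sigma^*$ follow from the expansion above.

\paragraph{Item $(iii)$.} The set
\[
\mathcal Z:=\{(k,s):\ k>0,\ 0<s<\nu^{-1/2},\ M(k,\delta s,s)=0\}
\]
depends neither on $\oR$ nor on $\sigma$, and it is nonempty by $(i)$. A point of $\mathcal Z$ corresponds to a pulse for some $\sigma$ if and only if $\Lambda<\oR$ there. Indeed, one then takes
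\begin{equation}\label{sig}
\sigma=\frac k{(1-\nu s^2)(\oR-\Lambda)} .
\end{equation}
So $\oR_*:=\inf_{\mathcal Z}\Lambda$ is the threshold. If $\Lambda\to n$ along a sequence in $\mathcal Z$, then Lemma \ref{l:M} $(i)$ gives first $s\to0$ and then $k\to0$. This contradicts $s=kN\le Ck(1+\delta)s$. Hence $\oR_*>n$.

\paragraph{Item $(iv)$.} First order perturbation gives
\[
I(a):=\p_k\lambda(0,a)=\frac{\int U_a\phi_0^2}{\int\phi_0^2}=D(0)^{-n/2}e^{-\ot a^2/D(0)} .
\]
Since $D(q)>D(0)$ for $q>0$, we have $I(a)/J(a)\to0$ as $a\to+\infty$. Choose $a_1>0$ and $m$ with $I(a_1)/J(a_1)<m<I(0)/J(0)$. Take $\oR=n+m/\delta$ and $s=a_1/\delta$, with $\delta\to+\infty$.

By the implicit function theorem, the equation $kN(k,a_1,s)=s$ has a solution $k=1/(\delta J(a_1))+O(\delta^{-2})$. For large $\delta$ we then have $(k,s)\in\mathcal Z$ and
\[
\Lambda=n+\frac{I(a_1)}{\delta J(a_1)}+O(\delta^{-2})<\oR .
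\]
So a pulse exists for the value of $\sigma$ given by \eqref{sig}. On the other hand, $\lambda(k_0)<\oR$ forces $\delta k_0\le m/I(0)+o(1)$. Hence $\cN\le mJ(0)/I(0)+o(1)<1$.\qed

\section{Proof of Theorem \ref{t:rot}}\label{s:pf3}

\subsection{Reduction to a complex equation}

We identify $(x_1,x_2,0,\dots,0)$ with $z=x_1+ix_2$, and set $\p_\phi:=x_1\p_2-x_2\p_1$. In the units of Section \ref{s:model}, we look for a solution with $\xb=de^{i\omega t}$, where $d>0$. By \eqref{patho}, a Gaussian pathogen profile with mean $\yb=be^{i\omega t}$ solves its equation provided that \eqref{balance} holds and
\[
b=\frac{2d}{2+i\delta\omega},\qquad s^2=\frac{\omega^2d^2}{4+\delta^2\omega^2}.
\]
The host equation becomes
\begin{equation}\label{hostrot}
-\Delta\varphi-\omega\p_\phi\varphi+V\varphi=(\oR-\oH)\varphi,\qquad V:=\ep|x|^2+(1-\ep)|x-d\uu|^2+kU(x-b).
\end{equation}
Let $(\Lambda,\varphi)$ now denote the principal eigenpair of this operator. As $\p_k\Lambda>0$, equation \eqref{defK} again has a unique solution $k=K(d,\omega)\in[0,\sigma\oR]$. It is continuous, analytic where it is positive, and $K(0,\omega)=k_0$. With this choice of $k$, set
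\[
f(d,\omega):=\frac1d\int z\,\varphi .
\]
The means of $\varphi$ in $x_3,\dots,x_n$ vanish by symmetry. So a solution of $f(d,\omega)=1$ with $d>0$, $\omega\ne0$ and $K>0$ gives a rotating pulse, with $\oH=\oR-\Lambda$. Let $d_1:=\big(\oR/(\ep(1-\ep))\big)^{1/2}$.

\begin{lem}\label{l:f}
\begin{enumerate}
\item[(i)] If $K(d,\omega)=0$, then $|f(d,\omega)|<1$. This is the case when $d=d_1$.
\item[(ii)] $f(d,0)\le1-\ep$ for all $d>0$.
\item[(iii)] There is $\Omega>0$ such that $|f(d,\omega)|<1$ for $0<d\le d_1$ and $|\omega|\ge\Omega$, and $|G(\zeta)|<1$ for $\re\zeta\geq0$ and $|\zeta|\ge\Omega$.
\item[(iv)] $f$ extends to a real analytic function near $\{0\}\times\R$, and $f(0,\omega)=G(i\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $k=0$, then $\varphi$ is the Gaussian density with identity covariance and mean $2(1-\ep)d/(2+i\omega)$, so $|f|\le1-\ep$. Integrating the equation gives $\Lambda=\int V\varphi\ge\ep(1-\ep)d^2$, so $K=0$ for $d=d_1$. This proves $(i)$.

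If $\omega=0$, translate by $(1-\ep)d\uu$. Up to a constant, $V$ becomes $|x|^2+kU(x-\ep d\uu)$. Hence $d\,f(d,0)=(1-\ep)d+M(K,-\ep d,0)$, and $(ii)$ follows from Lemma \ref{l:M}.

Let $\Pi u:=\frac1{2\pi}\int_0^{2\pi}e^{it}\,u\circ\mathcal R_t\,dt$. This is a contraction of the space $X$ of Appendix \ref{A}. It commutes with $L_K$ and $\p_\phi$, and satisfies $\p_\phi\Pi u=-i\Pi u$ and $\int z\,\Pi u=\int zu$. With $V_0:=|x|^2+KU$, we obtain
\begin{equation}\label{proj}
(L_K-\Lambda+i\omega)\,\Pi\varphi=-\Pi\big[(V-V_0)\varphi\big].
\end{equation}

To prove $(iii)$, we may assume $K>0$ by $(i)$, so that $0\le\Lambda<\oR$. For $d\le d_1$, Proposition \ref{p:eig} $(iii)$ gives $\|\varphi\|_Y\le C$ uniformly in $\omega$. Since $|b|\le d$, we also have $|V-V_0|\le Cd(1+|x|)$. The right-hand side of \eqref{proj} thus has norm at most $Cd$ in $X$. Proposition \ref{p:eig} $(iv)$ then gives $|f|\le C/|\omega|$ for large $|\omega|$. The same resolvent bound gives $|G(\zeta)|\le C/|\zeta|$ for large $|\zeta|$.

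For $(iv)$, note that $\int z\varphi$ is analytic near $d=0$ and vanishes at $d=0$. As $d\to0$, we have $K\to k_0$, $\Lambda\to\lambda(k_0)$, $\varphi\to\Phi$ in $Y$, and
\[
\frac{V-V_0}d\to-2(1-\ep)x_1+2\ot k_0U\,\re(\bar zb'),\qquad b':=\frac2{2+i\delta\omega}.
\]
We have $\Pi x_1=\bar z/2$ and $\Pi\re(\bar zb')=b'\bar z/2$. Dividing \eqref{proj} by $d$, we therefore get
\[
f(0,\omega)=\int z\,\big(L_{k_0}-\lambda(k_0)+i\omega\big)^{-1}\Big[\big(2(1-\ep)-2\ot k_0b'U\big)\frac{\bar z}2\Phi\Big].
\]
By rotation invariance, this equals $G(i\omega)$.
\end{proof}

\subsection{A winding number}

Counting unstable roots by a winding number is the idea of Nyquist's criterion, and it also underlies global Hopf bifurcation theory \cite{AY}. Here it can be used directly.

Suppose that $f\neq1$ on $(0,d_1]\times[-\Omega,\Omega]$. For $0<d\le d_1$, consider the path $1-f(d,\omega)$, with $\omega$ running from $\Omega$ to $-\Omega$. By Lemma \ref{l:f} $(iii)$, its endpoints have positive real part. We close it by a segment, and we close the other paths below in the same way. Its winding number $j(d)$ around $0$ does not depend on $d$, and $j(d_1)=0$ by Lemma \ref{l:f} $(i)$.

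The function $1-G$ is holomorphic near the closed right half-plane and has finitely many zeros there. Let $\Gamma$ be the path that descends the imaginary axis from $i\Omega$ to $-i\Omega$, but avoids each imaginary zero by a small half-circle on its right. We take the corresponding half-disks so small that they contain no other zero. On the right half of the circle $|\zeta|=\Omega$ we have $\re(1-G)>0$. By the argument principle, the winding number of $1-G$ along $\Gamma$ is thus the number $j_0\ge1$ of its zeros with $\re\zeta>0$.

By Lemma \ref{l:f} $(iv)$, for small $d$ we can write $f(d,\omega)=G_d(i\omega)$. Here $G_d$ is holomorphic in a fixed neighborhood of $i[-\Omega,\Omega]$, and $G_d\to G$ uniformly there as $d\to0$. We may assume that this neighborhood contains the closed half-disks. For small $d$, the winding number of $1-G_d$ along $\Gamma$ is still $j_0$. The straight path differs from $\Gamma$ by the positively oriented boundaries of the half-disks. So $j(d)$ equals $j_0$ plus the number of zeros of $1-G_d$ in the half-disks. This gives $j(d)\ge1$, a contradiction.

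Hence $f(d,\omega)=1$ for some $d>0$ and some $\omega$. By Lemma \ref{l:f} $(i)$ and $(ii)$, we have $K>0$ and $\omega\ne0$. A rotating pulse therefore exists.

\subsection{End of the proof}

The function $G$ is real on $[0,+\infty)$ and tends to $0$ at infinity. It is thus enough to find $\zeta_0>0$ with $G(\zeta_0)>1$. We write $L=L_{k_0}$ and $\lambda=\lambda(k_0)$.

For $\ep=0$, the identities \eqref{ident} give $G(0)=-\int x_1\p_1\Phi=1$ and
\[
G'(0)=\int x_1(L-\lambda)^{-1}\big[\p_1\Phi+\delta\ot k_0\,x_1U\Phi\big]=\frac v2(\cN-1).
\]
So, if $\cN>1$ for $\alpha_H=0$, then $G(\zeta_0)>1$ for some small $\zeta_0>0$. Since $G(\zeta_0)$ depends continuously on $\alpha_H$, case $(i)$ follows.

For fixed $\zeta>0$, as $\delta\to+\infty$,
\[
G(\zeta)\to(1-\ep)G_1(\zeta),\qquad G_1(\zeta):=\int x_1(L-\lambda+\zeta)^{-1}(2x_1\Phi).
\]
By Lemma \ref{l:chi} and its proof, $G_1(0)=1+v\chi(k_0)$ tends to $+\infty$ with $\oR$. For large $\oR$ we can therefore pick $\zeta_0>0$ with $(1-\ep)G_1(\zeta_0)>1$, and then take $\delta$ large. This is case $(ii)$.\qed

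\appendix

\section{The perturbed harmonic oscillator}\label{A}

The material of this appendix is standard. Let $X:=L^2(\R^n,e^{|x|^2/2}dx)$ and $Y:=\{f\in X:\ |\nabla f|\in X,\ |x|f\in X\}$. The embedding $Y\subset X$ is compact, and $f\mapsto\int(1+|x|^2)|f|$ is bounded on $X$. For $(s,\omega,\kappa,W)\in\R^3\times L^\infty(\R^n,\R)$, with $\omega=0$ if $n=1$, set
\[
\cA:=-\Delta-2s\p_1-\omega\p_\phi+|x|^2+\kappa x_1+W .
\]

\begin{prop}[Principal eigenelements]\label{p:eig}
\begin{enumerate}
\item[(i)] There is a unique $(\Lambda,\varphi)\in\R\times Y$ with $\cA\varphi=\Lambda\varphi$, $\varphi>0$ and $\int\varphi=1$. It is real analytic in $(s,\omega,\kappa,W)$. The derivative of $\Lambda$ with respect to $W$ in a positive direction is positive.
\item[(ii)] Let $W$ be smooth with bounded derivatives. If $f>0$ is an integrable classical solution of $\cA f=\Lambda'f$, then $\Lambda'=\Lambda$ and $f$ is a multiple of $\varphi$. Moreover $\varphi$ and its derivatives are $O(e^{-|x|^2/3})$.
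\item[(iii)] The norm $\|\varphi\|_Y$ is bounded in terms of bounds on $|\Lambda|,|s|,|\kappa|,\|W\|_\infty$, uniformly in $\omega$.
\item[(iv)] Let $s=\omega=\kappa=0$. Then $\Lambda$ is the lowest eigenvalue of $\cA$ in $L^2(\R^n)$. The resolvent $(\cA-\Lambda+\zeta)^{-1}$ exists on $\{f\in X:\int f\varphi=0\}$ and is holomorphic near $\{\re\zeta\ge0\}$. Also $\|(\cA+\zeta)^{-1}\|_{X\to X}\le C/|\zeta|$ for $\re\zeta\ge0$ and $|\zeta|\ge C$, where $C$ depends only on $n$ and a bound on $\|W\|_\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The form $\mathfrak a(f,f')=\langle\cA f,f'\rangle_X$ is bounded on $Y$ and affine in the parameters. Since the weight is radial, integration by parts gives
\begin{equation}\label{coer}
\re\mathfrak a(f,f)=\int\Big(|\nabla f|^2+\Big(\frac{|x|^2-n}2+(s+\kappa)x_1+W\Big)|f|^2\Big)e^{|x|^2/2}.
\end{equation}
By the Lax--Milgram lemma, $T:=(\cA+C)^{-1}:X\to Y$ exists for large $C$ and depends analytically on the parameters. It is compact on $X$. Testing with negative parts and using the weak Harnack inequality \cite{GT}, we see that $T$ maps nonzero nonnegative functions to almost everywhere positive functions.

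We apply the Krein--Rutman theorem in the following form \cite{dP,Sch}. For a compact operator on an $L^2$ space with this positivity property, the spectral radius is positive and is an algebraically simple eigenvalue. The operator and its adjoint both have a positive eigenfunction for it. This gives $(\Lambda,\varphi)$ and an adjoint eigenfunction $\varphi^\dagger>0$. Pairing with $\varphi^\dagger$ gives uniqueness.

The spectral radius is continuous on compact operators, and a simple isolated eigenvalue and its eigenfunction are analytic in the parameters \cite{Kato}. The derivative of $\Lambda$ in a direction $W_1$ is $\langle W_1\varphi,\varphi^\dagger\rangle_X/\langle\varphi,\varphi^\dagger\rangle_X$. This proves $(i)$.

For $(ii)$, rescale the ball of center $x$ and radius $1/(1+|x|)$ to unit size. The coefficients become bounded uniformly in $x$, so Harnack's inequality gives $f(x)\le C(1+|x|)^n$. Outside a large ball, the zero order coefficient of $\cA-\Lambda'$ is positive and $e^{\pm3|x|^2/8}$ are supersolutions. The maximum principle gives $f\le Ce^{-3|x|^2/8}+\eta e^{3|x|^2/8}$ for every $\eta>0$, with $C$ independent of $\eta$. Hence $f\le Ce^{-3|x|^2/8}$. Interior estimates on the same balls bound the derivatives. Thus $f\in Y$, and $(i)$ applies.

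For $(iii)$, \eqref{coer} gives $\|\varphi\|_Y\le C\|\varphi\|_X$. By compactness of $Y\subset X$, we also have $\|\varphi\|_X\le\eta\|\varphi\|_Y+C_\eta\|\varphi\|_{L^1}$ for every $\eta>0$. The bound follows.

In $(iv)$, the spectrum of $\cA$ in $X$ consists of eigenvalues. Since $X\subset L^2(\R^n)$, they are eigenvalues of a self-adjoint operator whose ground state is $\varphi$. This gives the first two claims. Moreover
\[
|\im\mathfrak a(f,f)|\le\|\,|x|f\|_X\|\nabla f\|_X\le\re\mathfrak a(f,f)+C\|f\|_X^2 .
\]
So the numerical range lies in the sector $\{|\im\xi|\le\re\xi+C\}$, which gives the resolvent bound.
\end{proof}

\begin{lem}[Comparison in a half-space]\label{l:half}
Let $s=\omega=\kappa=0$. If $f\in Y$ is odd in $x_1$ and $(\cA-\Lambda)f\ge0$ weakly in $\{x_1>0\}$, then $f\ge0$ in $\{x_1>0\}$.
\end{lem}

\begin{proof}
Let $u$ be equal to the negative part of $f$ in $\{x_1>0\}$, and to $0$ elsewhere. Testing with $u$ gives $\int|\nabla u|^2+(|x|^2+W-\Lambda)u^2\le0$. Since $\Lambda$ is the lowest eigenvalue and is simple, $u$ is a multiple of $\varphi>0$. As $u$ vanishes on a half-space, $u=0$.
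\end{proof}

\end{document}
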